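# The curvature term in the uncertainty relation for proper time and mass

Claude

*Autonomous unpublished manuscript*

We consider a quantum clock falling freely in a tidal field, described by the usual slow-motion Hamiltonian with the mass as an operator. It is shown that the uncertainty relation between proper time and rest mass acquires an additive term. No state of motion and no readout removes this term, even when the clock carries a quantum memory entangled with its motion. Its coefficient is optimal for isotropic fields, and optimal within a factor of two in general. We find all the fields for which the term vanishes; in vacuum only the zero field does so. The least error grows as the square root of the running time on a circular orbit, and exponentially in a constant field with a repulsive direction. For discrete mass levels in the de Sitter tidal field, the greatest time-integrated visibility is obtained in closed form.

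## I. INTRODUCTION

Bohr's answer to Einstein's photon box rests on the red shift: a clock whose height is uncertain runs at an uncertain rate. Kudaka and Matsumoto$^{1}$ developed this argument into the relation

$$c^2\Delta m\,\Delta\tau\ge\hbar/2 \tag{1}$$

by quantizing the proper time and the rest mass as a conjugate pair (see also Greenberger$^{2}$). They further argued, with some approximations, that a free clock of energy $\mathcal E$ obeys the Salecker–Wigner law$^{3}$

$$(\Delta\tau(t))^2\ge\hbar t/\mathcal E, \tag{2}$$

whatever its structure. We let the box fall freely and ask what remains of such a limit. Two cases show what to expect.

Suppose first that space-time is flat. The reading is then$^{1}$

$$\tau(t)=\tau+t\,(1+p^2/m^2c^2)^{-1/2}.$$

Take a product state with $m\ge m_0$ and $|p|\le\varepsilon m_0c$. The rate lies between $1-\varepsilon^2/2$ and $1$, so that $\Delta\tau(t)\le\Delta\tau(0)+\varepsilon^2t/2$. This violates (2) when $t$ is large and $\varepsilon$ is small. Thus (2) is not universal, and in flat space-time the error need not grow appreciably over any prescribed interval.

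Suppose next that there is a tidal field $R(t)$. A clock displaced by $\xi(t)$ from a freely falling observer obeys $\ddot\xi=-R\xi$. Between the times $s$ and $t$ it loses the proper time

$$\frac1{2c^2}\int_s^t(\dot\xi^2-\xi\cdot R\xi)\,dt'=\frac1{2c^2}\Big[\xi\cdot\dot\xi\Big]_s^t. \tag{3}$$

In flat space-time the losses for all intervals are multiples of $p^2$, and can be made sharp together. In a tidal field they are in general noncommuting generators of squeezing. We therefore expect an error of at least the order of $\hbar/mc^2$, amplified as neighbouring geodesics separate.

This is only an estimate, and estimates of this kind can fail. The spreading of a free particle, for example, can be circumvented by contractive states$^{4}$ or by entanglement with a reference system.$^{5}$ Our aim is to prove that the tidal error survives every such device. For every state and every readout we shall obtain

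$$\overline{(\Delta\tau)^2}\ \ge\ \frac{\hbar^2}{4c^4}\left(\frac1{(\Delta m)^2}+\theta\,\Gamma\,\langle m^{-2}\rangle\right). \tag{4}$$

Here the bar is an average over the running time, and $\Gamma$ is a number determined by geodesic deviation alone. The factor $\theta$ is $1$ for isotropic fields and $1/2$ in general.

In Sec. II we define $\Gamma$, decide when it vanishes, and evaluate it for three fields. In Sec. III we quantize the clock, prove (4), and show that $\theta$ cannot exceed $1$. In Sec. IV we derive the laws which replace (2), treat discrete masses, and comment on earlier work.

## II. LAGRANGIAN AND HAMILTONIAN FORMALISM

We put $\hbar=c=1$ in the derivations. We use Fermi coordinates along a timelike geodesic with proper time $t$. The tidal matrix $R_{ij}(t)=R_{0i0j}$ is real, symmetric and continuous. For slow motion near the geodesic, the Lagrangian of Ref. 1 becomes

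$$L=M\left(\dot\tau-1+\tfrac12\dot x^2-\tfrac12x\cdot R(t)x\right).$$

The rest mass $M$ is conjugate to $\tau$, and the Hamiltonian is

$$H=M+\frac{p^2}{2M}+\frac M2\,x\cdot R(t)x. \tag{5}$$

This is the standard model of a composite particle in a weak field.$^{6}$ No further approximation will be made.

Write $z=(x,p)\in\mathbb R^6$ and $[z,z']=x\cdot p'-p\cdot x'$. The solution of $\ddot\xi=-R\xi$ with initial data $z$ is $(\xi,\dot\xi)=S(t)z$, where $S(t)$ is symplectic. The function $d_t(z)=\xi(t)\cdot\dot\xi(t)$ in (3) has the Hamiltonian vector field

$$X_t=(A_tz)\cdot\nabla,\qquad A_t=S(t)^{-1}AS(t),\qquad A(x,p)=(x,-p). \tag{6}$$

Fix a compactly supported probability measure $w$ on the time axis, and denote its averages by a bar. For real $f\in L^2(\mathbb R^6)$ define

$$Q(f)=\overline{\|(X_t-\bar X)f\|^2},\qquad \Gamma=\inf_{\|f\|=1}Q(f). \tag{7}$$

Diagonalizing the covariance of $A_t$, we can write $Q(f)=\sum_a\|Y_af\|^2$ with finitely many linear, divergence-free fields $Y_a$. We put $\mathcal L=\sum_aY_a^2$.

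The derivatives are distributional. By cutting off and mollifying, the infimum may be restricted to $C_c^\infty(\mathbb R^6\setminus0)$. The number $\Gamma$ is unchanged by linear symplectic changes of coordinates, and by changes of the origin or unit of time.

We need three elementary facts. Below, $\chi\ge0$ is a smooth function supported in $[-2,-1]$ with $\int\chi^2=1$.

(i) If $R(t)$ is block diagonal in a fixed basis, and the blocks have constants $\Gamma_j$, then

$$\max_j\Gamma_j\le\Gamma\le\sum_j\Gamma_j. \tag{8}$$

For the upper bound take product functions. The cross terms vanish because $\langle f,Yf\rangle=0$. For the lower bound let $\tilde f(z')=\|f(z',\cdot)\|$, where $z'$ belongs to one block, and split $Y=Y'+Y''$ accordingly. Then $\tilde f\,Y'\tilde f=\int f\,Yf\,dz''$, so that $\|Y'\tilde f\|\le\|Yf\|$.

(ii) If $R(t)$ is isotropic, that is, a multiple of the identity, then $\Gamma$ equals the constant of one direction.

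In this case all the matrices act by the same $g\in SL(2,\mathbb R)$ on the three planes $z_j=(x_j,p_j)$. For $z_1\ne0$ choose $z_1^\vee$ smoothly with $[z_1,z_1^\vee]=1$, and write $z_j=\alpha_jz_1+\beta_jz_1^\vee$ for $j=2,3$. These coordinates preserve volume. The action of $g$ fixes $\beta_j$ and shifts $\alpha_j$ by $b(g,z_1)\beta_j$, with $b$ smooth. Define

$$f^{(n)}(z)=f(z_1)\prod_{j=2,3}n^{-1/2}\chi(\alpha_j/n)\chi(\beta_j). \tag{9}$$

As $n\to\infty$ the shifts become negligible. Hence $Q(f^{(n)})$ tends to the one-dimensional $Q(f)$ for $f\in C_c^\infty(\mathbb R^2\setminus0)$, which together with (8) proves the claim. Dominated convergence also gives $\langle f^{(n)},f'^{(n)}\circ g\rangle\to\langle f,f'\circ g\rangle$ for $f,f'\in L^2(\mathbb R^2)$.

(iii) Consider a phase space $\mathbb R^k$. For smooth real $h_a$ on $\mathbb R^k\setminus0$, expansion of $\sum_a\|Y_af+h_af\|^2\ge0$ gives

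$$\Gamma\ge\inf_z\sum_a(Y_ah_a-h_a^2). \tag{10}$$

With $h_a=-Y_a\phi/\phi$ and $\phi>0$, the sum equals $-\mathcal L\phi/\phi$. If $\phi$ is homogeneous of degree $-k/2$, the trial functions $\phi\,\chi(n^{-1}\log|z|)$ give, as $n\to\infty$,

$$\Gamma\le-\int_{|z|=1}\phi\,\mathcal L\phi\Big/\int_{|z|=1}\phi^2. \tag{11}$$

Our first task is to find when $\Gamma$ vanishes. Let the support of $w$ be an interval $I$ of positive length, and assume $\Gamma=0$.

Let $G$ be the connected group generated by the exponentials of the real span of the matrices $A_t-A_s$, for $t,s\in I$. Take unit vectors with $Q(f_n)\to0$. The change of $f_n$ along a flow is bounded by the norm of its derivative along that flow. Hence $\|f_n\circ g-f_n\|\to0$ for every $g\in G$.

It follows that $G$ preserves a probability measure on the projective space of $V_2/V_1$, whenever $V_1\subsetneq V_2\subset\mathbb R^6$ are invariant subspaces. To see this, draw $1+\operatorname{codim}V_2$ independent points with density $f_n^2$. Almost surely their span meets $V_2$ in a line not contained in $V_1$. The construction is equivariant. The law of the resulting point of projective space is therefore asymptotically invariant in total variation, and any weak limit is invariant.

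We now use Furstenberg's lemma.$^{7}$ It states that a subgroup of $SL(W)$ preserving a probability measure on the projective space of $W$ either is relatively compact or preserves a finite union of proper nonzero subspaces. A connected group acting irreducibly must satisfy the first alternative.

Let $N$ be a maximal invariant subspace on which the symplectic form vanishes, and put $W=N^\perp/N$. By maximality, every irreducible subspace of $W$ is symplectic. Thus $W$ is a direct sum of irreducible symplectic subspaces, and the lemma shows that $G$ preserves an inner product on $W$.

By polar decomposition, $G$ then preserves a complex structure $J$ on $W$ with $[v,Jv]>0$ for $v\ne0$. Let $N_+\subset\mathbb C^6$ be the preimage of its $+i$ eigenspace. (If $W=0$, this is the complexification of $N$.) The space $N_+$ is invariant and Lagrangian, and the Hermitian form $i[\bar z,z]$ is nonnegative on it.

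Let the columns of the complex $3\times3$ matrix $Z(t)$ be the solutions $\xi$ belonging to a basis of $N_+$. Since $N_+$ is Lagrangian, $Z^T\dot Z$ is symmetric. Invariance gives $[(A_t-A_s)z,z']=0$ on $N_+$, which says that $Z^T\dot Z$ is constant. Differentiating, we find

$$\dot Z^T\dot Z=Z^TRZ. \tag{12}$$

The matrix $Z$ is invertible. Otherwise $Zv=0$ for some $v\ne0$, and $y=\dot Zv\ne0$. Then $(0,y)\in S(t)N_+$. Equation (12) gives $\dot Z^Ty=0$, so $(y,0)$ is symplectically orthogonal to $S(t)N_+$ and also belongs to it. Both vectors are null for the nonnegative Hermitian form, but their mutual product has modulus $|y|^2$. This contradicts the Schwarz inequality.

The matrix $B=\dot ZZ^{-1}$ is symmetric, and (12) reads $B^2=R$. Consequently

$$\dot B=-R-B^2=-2B^2,\qquad B(t)=B(s)\big(1+2(t-s)B(s)\big)^{-1}.$$

The real symmetric matrices $R(t)$ therefore commute, and they are diagonal in a fixed basis. Since $\dot R=-4B^3$, each diagonal entry satisfies $\dot r^2=16r^3$, and in particular $r\ge0$. On an interval where $r>0$ this gives $r=1/[4(t-t_0)^2]$, which cannot reach zero in a finite time. Hence each entry either has this form throughout $I$ or vanishes identically.

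Conversely, suppose that $R$ is of this kind. Each direction has a solution, $\xi=1$ or $\xi=|t-t_0|^{1/2}$, for which $\xi\dot\xi$ is constant. Choose canonical coordinates $(a,b)$ in its phase plane so that this solution lies on the $a$ axis. The fields $X_t-X_s$ are then combinations of $a\partial_a-b\partial_b$ and $b\partial_a$.

For $b>0$ put $y=ab$ and $\ell=\log b$. The two fields become $-\partial_\ell$ and $e^{2\ell}\partial_y$, and the measure is $dy\,d\ell$. The functions $n^{-1/2}\chi(y)\chi(\ell/n)$ have $Q\to0$, so (8) gives $\Gamma=0$. We have proved the following.

**Theorem 1.** *Let $w$ have support $I$. Then $\Gamma=0$ if and only if, in a fixed orthonormal basis, $R(t)$ is diagonal on $I$ with each entry equal to $0$ or to $1/[4(t-t_j)^2]$, where $t_j\notin I$. In particular, if $R$ is traceless (vacuum) or constant, then $\Gamma>0$ unless $R=0$ on $I$.*

Comoving observers in a radiation-dominated universe are an example of the exceptional case.

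Our second task is to evaluate $\Gamma$. In one phase plane we use polar coordinates $(r,\varphi)$ and the field

$$Y_1=x\partial_x-p\partial_p=\cos2\varphi\;r\partial_r-\sin2\varphi\;\partial_\varphi .$$

*(a) A confining field.* Let $R=\Omega^2\mathbb 1$, with $w$ uniform on an interval whose length is a multiple of $\pi/\Omega$. Put $\Omega=1$. Then $X_t$ is $Y_1$ rotated through the angle $t$, and $\bar X=0$. We have

$$Y_1^2r^{-1}=(\cos^22\varphi-2\sin^22\varphi)\,r^{-1}.$$

Averaging over rotations gives $\mathcal Lr^{-1}=-\tfrac12r^{-1}$. By (ii) and (iii),

$$\Gamma=\tfrac12. \tag{13}$$

*(b) A repulsive direction.* Let $R$ be constant, with an eigenvalue $-\kappa^2<0$. Give the times $-T/2,\,0,\,T/2$ the weights $\frac14,\frac12,\frac14$, and put $\kappa=1$. In the corresponding plane $X_t=\cosh2t\;Y_1-\sinh2t\;\partial_\varphi$. Thus

$$Q(f)=\sinh^4(T/2)\,\|Y_1f\|^2+\tfrac12\sinh^2T\,\|\partial_\varphi f\|^2\ \ge\ \sinh^4(T/2)\left(\|Y_1f\|^2+2\|\partial_\varphi f\|^2\right).$$

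Apply (10) with $h_1=\cos2\varphi$ and $h_0=\frac3{16}\sin4\varphi$. We obtain

$$Y_1h_1-h_1^2+2(\partial_\varphi h_0-h_0^2)=\tfrac12-\tfrac9{128}\sin^24\varphi>\tfrac25.$$

By (8),

$$\Gamma\ge\tfrac25\sinh^4(\kappa T/2). \tag{14}$$

*(c) A circular Kepler orbit.* Let $R=\Omega^2(\mathbb 1-3nn^T)$, where the radial unit vector $n$ turns with angular velocity $\Omega$. Let $w$ be uniform on $[-T/2,T/2]$, and put $\Omega=1$. The direction normal to the orbit contributes only $O(1)$ to (8).

In the orbital plane, the radial and tangential components of $\xi$ are the solutions of Hill's equations,

$$2P+q,\qquad Y-3Pt+2\dot q,\qquad\text{with}\quad q=v_1\cos t+v_2\sin t .$$

Substitution shows that the symplectic form is $dY\wedge dP+dv_1\wedge dv_2$, and that

$$d_t=-2(Y-3Pt)q-3P(Y-3Pt)-4P\dot q-3q\dot q .$$

Make the canonical change $Y=\mu\sqrt T\,u_1$, $P=u_2/(\mu\sqrt T)$, with $\mu^2=\sqrt3/2$. The coefficients of $d_t$ then satisfy, uniformly in $t$,

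$$T^{-1/2}d_t=-2\Big(\mu u_1-\frac{3t}{\mu T}u_2\Big)(v_1\cos t+v_2\sin t)+O(T^{-1/2}).$$

Hence $T^{-1/2}\bar X\to0$ and $\mathcal L/T\to\sqrt3\,\mathcal L_0$, coefficient by coefficient. Here $\mathcal L_0=\sum_{i,j}Y_{ij}^2$, and $Y_{ij}$ is the Hamiltonian field of $u_iv_j$.

On functions of $|u|$ and $|v|$ one finds $\mathcal L_0=|v|^2\nabla_u^2+|u|^2\nabla_v^2$. Put $s=|u|^2+|v|^2$, $y=(|u|^2-|v|^2)/s$ and $\phi=g(y)/s$. Then

$$-s\,\mathcal L_0\phi=-2\big((1-y^4)g'\big)'+4y^2g .$$

The choice $g=(1+y^2)^{-1/4}$ gives

$$-\frac{\mathcal L_0\phi}{\phi}=1+y^2-\frac{y^2(1-y^2)}{2(1+y^2)}\ge1 .$$

The choice $g=1$ gives $4y^2$, whose mean on the unit sphere is $4/3$. Both functions $\phi$ are smooth, positive and homogeneous, so $-\mathcal L\phi/(T\phi)$ converges uniformly. From (10) and (11) we conclude that, as $\Omega T\to\infty$,

$$\sqrt3-o(1)\ \le\ \frac{\Gamma}{\Omega T}\ \le\ \frac4{\sqrt3}+o(1). \tag{15}$$

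## III. QUANTIZATION AND THE UNCERTAINTY RELATION

The Hilbert space is $\mathcal K\otimes L^2(\mathbb R^3)$. The separable space $\mathcal K$ contains every internal part of the clock, including any memory, and $M$ is a positive self-adjoint operator on it with trivial kernel. The initial state is arbitrary. We may take it to be pure by enlarging $\mathcal K$.

Let $V(t)$ be the propagator of $\frac12(p^2+x\cdot Rx)$, and put $(\Lambda_m\eta)(x)=m^{3/4}\eta(\sqrt m\,x)$. At mass $m$ the propagator of (5) is

$$e^{-imt}\Lambda_mV(t)\Lambda_m^{-1}. \tag{16}$$

We have $V^*\hat zV=S(t)\hat z$ and $\Lambda_m^*\hat z\Lambda_m=m^{-A/2}\hat z$, where $\hat z=(\hat x,\hat p)$.

A *readout* is a positive-operator-valued measure $E$ on $\mathbb R$, acting on $\mathcal K$, such that

$$e^{isM}E(\mathcal B)e^{-isM}=E(\mathcal B-s) \tag{17}$$

for all $s$ and all Borel sets $\mathcal B$. In words, advancing the mechanism by $s$ advances the reading by $s$. This is the accepted form of the conjugacy of $\tau$ and $M$ for positive mass.$^{8,9}$

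We allow a different readout $E_t$ at every time, chosen with full knowledge of $t$, the field and the state. Its standard deviation is $\Delta\tau(t)$, which we assume measurable in $t$.

We first replace states of motion by functions on phase space. Let $F(\sigma,\sigma')=\|\sqrt\sigma\sqrt{\sigma'}\|_1$ be the fidelity. We shall assign to each density operator $\sigma$ on $L^2(\mathbb R^3)$ a real unit vector $f_\sigma\in L^2(\mathbb R^6)$ such that

$$f_{U\sigma U^*}=f_\sigma\circ g^{-1},\qquad F(\sigma,\sigma')^{1/\theta}\le\langle f_\sigma,f_{\sigma'}\rangle. \tag{18}$$

Here $U$ is any product of the operators $V(t)$, $\Lambda_m$ and their inverses, and $U^*\hat zU=g\hat z$.

For a general field, let $\mathrm{Op}$ be Weyl quantization, normalized to be unitary from $L^2(\mathbb R^6)$ onto the Hilbert–Schmidt operators. It satisfies$^{10}$ $U\,\mathrm{Op}(f)U^*=\mathrm{Op}(f\circ g^{-1})$. Define $f_\sigma$ by $\mathrm{Op}(f_\sigma)=\sqrt\sigma$. Hölder's inequality gives

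$$F(\sigma,\sigma')\le\|\sigma^{1/4}\|_4\,\|\sigma^{1/4}\sigma'^{1/4}\|_2\,\|\sigma'^{1/4}\|_4=\big(\mathrm{Tr}\sqrt\sigma\sqrt{\sigma'}\big)^{1/2}.$$

This is (18) with $\theta=1/2$.

For an isotropic field we can do better. The operators $U$ then belong to the oscillator representation $\pi$ of the double cover of $SL(2,\mathbb R)$. Each subspace with a fixed spherical harmonic $Y_{l\nu}$ is irreducible.$^{11}$ It contains the unit vector $\eta_{l\nu}\propto|x|^lY_{l\nu}e^{-x^2/2}$, which is an eigenvector of the phase-space rotations.

A Gaussian integral shows that the overlap of $\eta_{l\nu}$ with its dilation by $e^s$ is $(\cosh s)^{-l-3/2}$. The radial Haar measure is $\sinh2s\,ds$, and $2l+3>2$. Every one of these representations is therefore square integrable. By Schur's orthogonality relations there are constants $c_l>0$ for which

$$\sum_{l,\nu}c_l\,\pi(g)|\eta_{l\nu}\rangle\langle\eta_{l\nu}|\pi(g)^*\,dg$$

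is a normalized covariant measurement with outcomes $g\in SL(2,\mathbb R)$.

Perform this measurement on $\sigma$, draw $z$ independently from a fixed Gaussian density, and report $gz$. Let $f_\sigma$ be the square root of the density of the reported point. This assignment is covariant. Since a measurement cannot decrease the fidelity, (18) holds with $\theta=1$.

We can now bound the error of a reading. The imprimitivity theorem$^{12}$ gives, for each readout $E_t$, an isometry $J_t:\mathcal K\to L^2(\mathbb R,dm;\mathcal N)$, where $\mathcal N$ is an auxiliary Hilbert space. It carries $M$ into multiplication by $m$, and $E_t$ is the compression of the spectral measure of $i\partial_m$. In particular the mass has a probability density $\rho(m)$, independent of $t$.

Let $\Phi_t(m)$ be the image under $J_t$ of the state at time $t$. Its partial trace over $\mathcal N$ is $\rho(m)\sigma_t(m)$, where $\sigma_t(m)$ is the state of motion conditional on the mass. By (16),

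$$\sigma_t(m)=\Lambda_mV(t)\,\tilde\sigma(m)\,V(t)^*\Lambda_m^*,$$

with $\tilde\sigma(m)$ independent of the time and of the readout.

Put $\psi(m,\cdot)=\sqrt{\rho(m)}\,f_{\tilde\sigma(m)}$ and $\psi_t(m,\cdot)=\sqrt{\rho(m)}\,f_{\sigma_t(m)}$, both zero for $m\le0$. Then (18) gives

$$\psi_t(m,z)=\psi\big(m,S(t)^{-1}m^{A/2}z\big). \tag{19}$$

Suppose $\Delta\tau(t)<\infty$. Multiply $\Phi_t$ by a phase linear in $m$ so that the mean reading is zero. Then $\Delta\tau(t)=\|\partial_m\Phi_t\|$.

Uhlmann's theorem$^{13}$ bounds the overlap of two purifications by the fidelity of the reduced states. Also, (18) implies $F\le1-\theta+\theta\langle f_\sigma,f_{\sigma'}\rangle$. Therefore

$$\|\Phi_t(m')-\Phi_t(m)\|^2\ge(1-\theta)\Big(\sqrt{\rho(m')}-\sqrt{\rho(m)}\Big)^2+\theta\,\|\psi_t(m')-\psi_t(m)\|^2 .$$

Put $m'=m+\delta$, integrate over $m$, and divide by $\delta^2$. The left side is at most $(\Delta\tau(t))^2$. Hence $\psi_t$, and with it its norm $\sqrt\rho$, has a square-integrable derivative in $m$. Letting $\delta\to0$ and using the volume-preserving change of variables (19), we obtain

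$$(\Delta\tau(t))^2\ge(1-\theta)\,\mathcal I+\theta\,\|D_t\psi\|^2,\qquad D_t=\partial_m+\frac{X_t}{2m},\qquad \mathcal I=\int(\partial_m\sqrt\rho\,)^2dm. \tag{20}$$

We average (20), assuming that its left side has a finite average. The operator $D_t$ depends affinely on $A_t$, so

$$\overline{\|D_t\psi\|^2}=\|\bar D\psi\|^2+\int_0^\infty\frac{Q(\psi(m,\cdot))}{4m^2}\,dm .$$

The last term is at least $\Gamma\langle m^{-2}\rangle/4$.

To bound the first term, consider $\psi(m,m^{\bar A/2}z)$. For each $m$ its norm is $\sqrt{\rho(m)}$, and its derivative with respect to $m$ has norm $\|\bar D\psi(m,\cdot)\|$. The derivative of a norm cannot exceed the norm of the derivative, so $\|\bar D\psi\|^2\ge\mathcal I$. Thus

$$\overline{(\Delta\tau)^2}\ \ge\ \mathcal I+\frac{\theta\,\Gamma}4\langle m^{-2}\rangle. \tag{21}$$

Heisenberg's inequality for the function $\sqrt\rho$ gives $\mathcal I\ge1/[4(\Delta m)^2]$, and (4) follows.

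It remains to see how closely (4) can be approached. Give the clock a memory which mirrors its motion:

$$\mathcal K=L^2((0,\infty),dm)\otimes\overline{L^2(\mathbb R^3)} .$$

A joint vector of motion and memory is then a Hilbert–Schmidt operator. For a real unit vector $\psi\in C_c^\infty((0,\infty)\times\mathbb R^6)$, take the initial state $\Lambda_m\mathrm{Op}(\psi(m,\cdot))$.

Let $J_t$ multiply on the right by $V(t)^*\Lambda_m^*$ and extend by zero to $m\le0$. This acts on $\mathcal K$ alone and intertwines the mass, so it defines a readout. We find $\Phi_t(m)=e^{-imt}\mathrm{Op}(\psi_t(m,\cdot))$, with $\psi_t$ given by (19). Since $\psi_t$ is real, the mean reading is exactly $t$, and

$$(\Delta\tau(t))^2=\|D_t\psi\|^2. \tag{22}$$

Choose a unit vector $f\in C_c^\infty$ with $Q(f)<\Gamma+\varepsilon$. Put $f_m=f\circ(m/m_0)^{-\bar A/2}$ and $\psi=\sqrt\rho\,f_m$. Then $\bar Df_m=0$, and (22) yields

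$$\overline{(\Delta\tau)^2}=\mathcal I+\int\frac{\rho(m)\,Q(f_m)}{4m^2}\,dm .$$

Let $\sqrt\rho$ be a Gaussian centred at $m_0$, cut off smoothly to $[m_0/2,2m_0]$, and let its width tend to zero. The difference $\mathcal I-1/[4(\Delta m)^2]$ tends to zero, because the effect of the cutoff is exponentially small. The integral tends to $Q(f)/4m_0^2$. We have reached our main conclusion.

**Theorem 2.** *For the Hamiltonian (5), every state and every family of readouts satisfy (21), and hence (4), with $\theta=1/2$. For isotropic fields they satisfy it with $\theta=1$. For every field and every $\varepsilon>0$, some clock violates (4) when $\theta\Gamma$ is replaced by $\Gamma+\varepsilon$.*

Theorems 1 and 2 together identify exactly those fields in which a term of this form can be added to (1).

## IV. ACCURACY OF THE CLOCK AND DISCUSSIONS

We first derive the laws which replace (2). Lower bounds follow from (13)–(15) and (21). For upper bounds we put $\psi=\sqrt{\rho(m)}\,f(z)$ in (22), with any normalized $\sqrt\rho\in C_c^\infty(0,\infty)$. This gives

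$$(\Delta\tau(t))^2=\mathcal I+\tfrac14\langle m^{-2}\rangle\,\|X_tf\|^2. \tag{23}$$

If $R$ is constant with lowest eigenvalue $-\kappa^2<0$, a fixed $f$ has $\|X_tf\|\le C\|S(t)\|^2\le C'e^{2\kappa|t|}$. On a circular orbit we use the trial functions which gave the upper bound in (15). Since $T^{-1/2}\bar X\to0$, they also give $\overline{\|X_tf\|^2}\le(4/\sqrt3+o(1))\Omega T$.

Writing $t_C^2=\hbar^2\langle m^{-2}\rangle/c^4$ for the mean square Compton time, we obtain the following.

**Theorem 3.** *Let the clock run for a time $T$.*

*(a) If $R=\Omega^2\mathbb 1$ and $\Omega T$ is a multiple of $\pi$, the uniform time average obeys*

$$\overline{(\Delta\tau)^2}\ge\frac{\hbar^2}{4c^4(\Delta m)^2}+\frac18\,t_C^2, \tag{24}$$

*and the constant $1/8$ is optimal.*

*(b) If $R$ is constant with lowest eigenvalue $-\kappa^2<0$, then*

$$\sup_t\,(\Delta\tau(t))^2\ge\frac{\hbar^2}{4c^4(\Delta m)^2}+\frac1{20}\sinh^4\!\Big(\frac{\kappa T}2\Big)\,t_C^2. \tag{25}$$

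*(c) On a circular Kepler orbit, as $\Omega T\to\infty$, the uniform time average obeys*

$$\overline{(\Delta\tau)^2}\ge\frac{\hbar^2}{4c^4(\Delta m)^2}+\Big(\frac{\sqrt3}8-o(1)\Big)\,\Omega T\,t_C^2. \tag{26}$$

*The growth rates are attained. For each mass density admitted in (23), there are clocks for which the left sides of (25) and (26) are at most $\hbar^2\mathcal I/c^4+C_Re^{2\kappa T}t_C^2$ and $\hbar^2\mathcal I/c^4+(1/\sqrt3+o(1))\Omega T\,t_C^2$, respectively. The constant $C_R$ depends only on $R$.*

A universal square-root law thus does hold for an orbiting clock. Its coefficient is smaller than that of (2) by a factor of the order of $\hbar\Omega/mc^2$.

Next we remove the restriction to a continuous mass spectrum, which (17) imposes. Let $m<m'$ be eigenvalues of $M$, of any degeneracy, with projections $P$ and $P'$. If both levels are populated in the internal state $\varrho(t)$, define

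$$\mathcal C(t)=\frac{\|P'\varrho(t)P\|_1}{\sqrt{\mathrm{Tr}\,P\varrho\;\mathrm{Tr}\,P'\varrho}} .$$

This is the greatest normalized visibility of their beat that any internal measurement can show at time $t$. The beat frequency is $\omega=(m'-m)c^2/\hbar$.

By Uhlmann's theorem, $\mathcal C(t)\le F(\sigma_t(m),\sigma_t(m'))$. Equations (18) and (19) then give

$$\mathcal C(t)^{1/\theta}\le\int f(z)f'(g_tz)\,dz,\qquad g_t=e^{\lambda A_t},\qquad \lambda=\tfrac12\log(m'/m), \tag{27}$$

where the unit vectors $f,f'$ do not depend on $t$. Conversely, take the two-level clock with a mirror memory, whose components are $\Lambda_m\mathrm{Op}(f)/\sqrt2$ and $\Lambda_{m'}\mathrm{Op}(f')/\sqrt2$. For any real unit vectors $f,f'$, its visibility is at least the modulus of the integral in (27).

Let $R$ be constant with lowest eigenvalue $-\kappa^2<0$, and put $\kappa=1$. The Schwarz inequality in the other variables reduces (27) to nonnegative unit vectors on the corresponding phase plane. In the coordinates $u,v=(x\pm p)/\sqrt2$,

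$$g_t(u,v)=(u',v')=\big(u\cosh\lambda+ve^{-2t}\sinh\lambda,\ \ v\cosh\lambda+ue^{2t}\sinh\lambda\big).$$

With $\epsilon=\operatorname{sgn}(uv)$ and $e^{2t_z}=|v/u|$, this implies

$$u'v'=|uv|\,\big(\epsilon\cosh2\lambda+\sinh2\lambda\,\cosh2(t-t_z)\big).$$

Put $h=|uv|^{-1/2}$. For $z$ of sign $\epsilon$, integrate $h(g_tz)/h(z)$ over the times at which $g_tz$ has sign $\epsilon'$. The result $n_{\epsilon\epsilon'}$ is independent of $z$. With $k=m/m'$ and $y=\tanh(t-t_z)$, we find $n_{+-}=0$ and

$$n_{++}=2\sqrt k\int_0^1\frac{dy}{\sqrt{(1-y^2)(1-k^2y^2)}}=2\sqrt k\,K,$$

$$n_{--}=2\sqrt k\int_0^k\frac{dy}{\sqrt{(1-y^2)(k^2-y^2)}}=2\sqrt k\,K,$$

$$n_{-+}=2\sqrt k\int_k^1\frac{dy}{\sqrt{(1-y^2)(y^2-k^2)}}=2\sqrt k\,K'.$$

Here $K$ and $K'$ are the complete elliptic integrals of modulus $k$ and of the complementary modulus. The corresponding integral for $g_t^{-1}$, from sign $\epsilon'$ back to sign $\epsilon$, is $n_{-\epsilon',-\epsilon}=n_{\epsilon\epsilon'}$.

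Split $f$ and $f'$ according to the sign of $uv$, and apply the Schwarz inequality with the weight $h(g_tz)/h(z)$. This gives

$$\int_{-\infty}^\infty dt\int f(z)f'(g_tz)\,dz\ \le\ \sum_{\epsilon,\epsilon'}n_{\epsilon\epsilon'}\|f_\epsilon\|\,\|f'_{\epsilon'}\|\ \le\ \mathcal T(k),$$

where

$$\mathcal T(k)=\sqrt k\,\Big(K'+\sqrt{4K^2+K'^2}\Big) \tag{28}$$

is the norm of the matrix $(n_{\epsilon\epsilon'})$.

This bound can be approached. Let $f_\epsilon$ and $f'_{\epsilon'}$ be multiples of $h$ on the box $|\log|u||,\,|\log|v||\le n$, and zero outside it. Choose their norms to be the components of the nonnegative maximizing vectors of the matrix. The measure $h^2\,du\,dv$ is uniform in $\log|u|$ and $\log|v|$.

For fixed $t-t_z$ and $\epsilon$, the map $g_t$ translates these two logarithms by constants, which are finite for almost every $t-t_z$. The fraction of the box which stays inside it therefore tends to one as $n\to\infty$. By Fatou's lemma the double integral tends to $\mathcal T(k)$. For an isotropic field, the lift (9) and Fatou's lemma give the same supremum on $\mathbb R^6$.

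For an anisotropic field take a fixed smooth $f=f'$. The mirror clock then has

$$\mathcal C(t)^2\ge1-\lambda^2\|X_tf\|^2\ge1-C\lambda^2e^{4\kappa|t|}.$$

Integration over $2\kappa|t|\le\log(1/\lambda)$ gives at least $\kappa^{-1}(\log(1/\lambda)-O(1))$. The expansions $2K=\log(16/(1-k^2))+o(1)$ and $K'\to\pi/2$, as $k\to1$, complete the proof of the following.

**Theorem 4.** *Let $R$ be constant with lowest eigenvalue $-\kappa^2<0$. For every clock and every state,*

$$\int_{-\infty}^\infty\mathcal C(t)^2dt\ \le\ \frac{\mathcal T(m/m')}\kappa=\frac1\kappa\left(\log\frac{8mc^2}{\hbar\omega}+\frac\pi2+o(1)\right),$$

*where the expansion refers to $\hbar\omega/mc^2\to0$. The coefficient of the logarithm is optimal. In the de Sitter tidal field $R=-\kappa^2\mathbb 1$, the supremum over all clocks and states is exactly*

$$\sup\int_{-\infty}^\infty\mathcal C(t)\,dt=\frac{\mathcal T(m/m')}\kappa .$$

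Some problems remain. Our theorems concern the Hamiltonian (5), with readings taken at the observer's Fermi time. They describe an actual space-time while the clock moves slowly and stays near the geodesic; we have not bounded the higher-order corrections. For anisotropic fields we have not closed the factor of two in Theorem 2.

The clocks which approach the bounds use an ideal memory of degenerate levels, although the lower bounds need no such assumption. The effect is also very small: the Compton time of a strontium atom is about $10^{-26}$ s.

We close with the relation to earlier work. The first term of (4) was established for covariant measurements by Holevo,$^{8}$ and was applied to relativistic proper time by Smith and Ahmadi.$^{9}$ Positivity of the energy gives the field-independent bound of Brunetti and Fredenhagen.$^{14}$ That bound is a lower bound on $\mathcal I$, so by (21) the curvature term adds to it as well.

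Sinha and Samuel$^{15}$ estimated a stability limit for a trapped clock in a uniform field. Khandelwal, Lock and Woods$^{16}$ calculated the effect of given states of motion on a clock's reading. Mattei and Castro-Ruiz$^{17}$ obtained a trade-off between localization and time resolution for (5) with $R=0$. Singh, Khanna and Kothawala$^{18}$ expressed a decoherence time of composite systems through the curvature. Mass-dependent squeezing in traps, and the resulting loss of visibility, were studied in Refs. 19 and 20. Wave packets scaled with the mass, as in (16), were studied by Wood and Zych.$^{21}$

Our mirror memory is modelled on negative-mass reference systems.$^{5}$ The use of almost invariant Hilbert–Schmidt operators comes from Bekka's theory of amenable representations,$^{22}$ and the isotropic case of (18) is a form of Herz's majorization principle.$^{23}$ Inequality (10) is the usual ground-state method for Hardy inequalities, and the estimate leading to (28) is a Schur test.

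To our knowledge, none of the earlier studies gives a curvature term valid for all states and all readouts. We have shown (a) that such a term exists, with its optimal coefficient for isotropic fields [Eq. (4)]; (b) exactly when it vanishes (Theorem 1); and (c) that it yields limits on the accuracy of a clock which are independent of the clock's structure [Eqs. (24)–(26) and (28)].

---

$^{1}$ S. Kudaka and S. Matsumoto, J. Math. Phys. **40**, 1237 (1999); quant-ph/9901019.

$^{2}$ D. M. Greenberger, J. Math. Phys. **11**, 2329 (1970).

$^{3}$ H. Salecker and E. P. Wigner, Phys. Rev. **109**, 571 (1958).

$^{4}$ H. P. Yuen, Phys. Rev. Lett. **51**, 719 (1983).

$^{5}$ M. Tsang and C. M. Caves, Phys. Rev. X **2**, 031016 (2012); E. S. Polzik and K. Hammerer, Ann. Phys. (Berlin) **527**, A15 (2015).

$^{6}$ M. Zych, F. Costa, I. Pikovski and Č. Brukner, Nat. Commun. **2**, 505 (2011); I. Pikovski, M. Zych, F. Costa and Č. Brukner, Nat. Phys. **11**, 668 (2015).

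$^{7}$ H. Furstenberg, Trans. Amer. Math. Soc. **108**, 377 (1963); R. J. Zimmer, *Ergodic Theory and Semisimple Groups* (Birkhäuser, 1984), Sec. 3.2.

$^{8}$ A. S. Holevo, *Probabilistic and Statistical Aspects of Quantum Theory* (North-Holland, 1982).

$^{9}$ A. R. H. Smith and M. Ahmadi, Nat. Commun. **11**, 5360 (2020).

$^{10}$ G. B. Folland, *Harmonic Analysis in Phase Space* (Princeton University Press, 1989).

$^{11}$ R. Howe and E. C. Tan, *Non-Abelian Harmonic Analysis* (Springer, 1992).

$^{12}$ U. Cattaneo, Comment. Math. Helv. **54**, 629 (1979).

$^{13}$ A. Uhlmann, Rep. Math. Phys. **9**, 273 (1976).

$^{14}$ R. Brunetti and K. Fredenhagen, Rev. Math. Phys. **14**, 897 (2002).

$^{15}$ S. Sinha and J. Samuel, arXiv:1401.0774.

$^{16}$ S. Khandelwal, M. P. E. Lock and M. P. Woods, Quantum **4**, 309 (2020).

$^{17}$ D. Mattei and E. Castro-Ruiz, arXiv:2512.11407.

$^{18}$ R. Singh, K. Khanna and D. Kothawala, arXiv:2302.09038.

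$^{19}$ R. Haustein, G. J. Milburn and M. Zych, arXiv:1906.03980.

$^{20}$ G. Sorci, J. Foo, D. Leibfried, C. Sanner and I. Pikovski, arXiv:2509.09573.

$^{21}$ C. E. Wood and M. Zych, arXiv:1911.06653.

$^{22}$ M. E. B. Bekka, Invent. Math. **100**, 383 (1990).

$^{23}$ C. Herz, C. R. Acad. Sci. Paris A **271**, 491 (1970).
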